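\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ex}{\operatorname{ex}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the structure theorem for $4$-critical graphs on surfaces without contractible $(\le\!4)$-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak and Lidick\'y proved that a $4$-critical graph drawn in a surface of genus $g$ with no contractible cycle of length at most four has only $O(g)$ vertices outside a collection of cylinders, each filled by a Thomas--Walls graph. Their argument rests on a computer enumeration and a long case analysis. We give a short proof that needs neither. Its main step is to make several far apart vertex identifications at once, and then to apply the Kostochka--Yancey bound on the number of edges of a $4$-critical graph.
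\end{abstract}

\section{Introduction}

Gr\"otzsch's theorem~\cite{Gr} says that triangle-free planar graphs are $3$-colorable, and much work has gone into finding its counterparts on other surfaces. Thomassen~\cite{Th03} showed that each surface carries only finitely many $4$-critical graphs of girth at least five. Dvo\v{r}\'ak, Kr\'al' and Thomas~\cite{DKT} bounded their size by a linear function of the genus, and Postle~\cite{Po} gave another proof of this bound.

Finiteness is lost once non-contractible triangles and $4$-cycles are permitted: Thomas and Walls~\cite{TW} found infinitely many $4$-critical graphs of this kind in the Klein bottle. Their examples come from the following class $\CC$ of plane graphs. It is the smallest class that contains the $4$-cycle and is closed under one operation: if the outer face is bounded by a cycle $v_1v_2v_3v_4$ in which $v_1$ and $v_3$ have degree two, surround the graph by a $4$-cycle $v_1w_2w_3w_4$ with three new vertices, and add the edge $v_3w_3$. We call the seven-vertex graph obtained after one step a \emph{link}. Dvo\v{r}\'ak and Lidick\'y proved that on every surface, $\CC$ is the only source of large examples.

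\begin{theorem}[Dvo\v{r}\'ak and Lidick\'y~\cite{DL}]\label{thm-main}
Let $G$ be a $4$-critical graph embedded in a surface of genus $g$ with no contractible cycle of length at most $4$. Then $G$ has a subgraph $H$ with $O(g)$ vertices such that every face $F$ of $H$ satisfies one of the following:
\begin{itemize}
\item $F$ is a face of $G$, or
\item $F$ is bounded by exactly two walks, both of length $4$, and the part of $G$ drawn in the closure of $F$ is a member of $\CC$.
\end{itemize}
\end{theorem}

The proof in~\cite{DL} takes the linear bound for girth five as given, and its real content is the study of cylinders with many short non-contractible cycles. It lists by computer the critical graphs in a disk with boundary of length up to $16$, derives the critical cylinders with close boundaries, determines all ways of gluing them, and excludes distant boundaries by reducible configurations. Long cylinders were later treated without a computer. This is done in~\cite{DKT} within the reduction machinery of that series. It is also done by Dvo\v{r}\'ak and Lidick\'y~\cite{DL2}, who allow $4$-faces and proceed through a characterization of the critical plane graphs with two triangles and a precolored $4$-cycle. Their theorem on chains is the closest predecessor of our Theorem~\ref{thm-chain}.

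We prove Theorem~\ref{thm-main} with no list of critical cylinders and no computation of how their colorings combine. We keep two of the earlier results on which~\cite{DL} builds, namely the bound for girth five and Thomassen's theorem on precolored cycles of length at most nine. The only other input is an inequality of Kostochka and Yancey~\cite{KY}, whose proof takes about two pages. This inequality holds for abstract graphs, so we never have to examine the short cycles that a reduction creates. We do not recover the explicit lists of~\cite{DL}, nor the numerical distance bound that is read off from them.

Several of our tools are borrowed. Lifting a critical subgraph of a quotient, identifying two neighbors of a vertex of degree three, and the basic discharging rule all come from~\cite{KY}. Borodin, Kostochka, Lidick\'y and Yancey~\cite{BKLY} used the inequality to obtain precoloring theorems in the plane. Identifying opposite vertices of a $4$-cycle is the classical reduction in proofs of Gr\"otzsch's theorem, and we cut the surface along short cycles as in~\cite{DL}. What we add is the simultaneous use of identifications in the proof of Theorem~\ref{thm-chain}, and the induction in Lemma~\ref{lemma-flex} that prepares it.

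\section{Preliminaries}

Graphs are finite and simple, \emph{coloring} means proper $3$-coloring, and \emph{genus} means Euler genus. Plane graphs are regarded as drawn in the sphere. We write $\ell(C)$ for the length of a cycle $C$, and $\ell(F)$ for the total length of the boundary walks of a face $F$. A cycle is \emph{short} if its length is at most $4$. Note that a closed walk of length at most $5$ is a cycle unless it backtracks along an edge, and that facial walks backtrack only at vertices of degree one.

For a subgraph $S$ of $G$, we say that $G$ is \emph{$S$-critical} if, whenever $S\subseteq G'\subsetneq G$, some coloring of $S$ extends to $G'$ but not to $G$. In that case all vertices outside $S$ have degree at least three, and if $G\ne S$, then some coloring of $S$ does not extend to $G$. The \emph{$4$-critical} graphs are the non-null $\emptyset$-critical graphs. The \emph{potential} of a graph $G$ is
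\[p(G)=5|V(G)|-3|E(G)|.\]
Here are the three results that we quote.

\begin{theorem}[Kostochka and Yancey~\cite{KY}]\label{thm-ky}
Every $4$-critical graph $W$ satisfies $p(W)\le 2$.
\end{theorem}

\begin{theorem}[Thomassen~\cite{Th94,Th03}; see also~\cite{DK}]\label{thm-nine}
Let $D$ be a plane graph of girth at least $5$ with a face bounded by a cycle $C$, where $\ell(C)\le 9$. If $D$ is $C$-critical and $D\neq C$, then either $\ell(C)\ge 8$ and $D$ is $C$ with one chord, or $\ell(C)=9$ and $D$ is $C$ with one additional vertex of degree three.
\end{theorem}

\begin{theorem}[Dvo\v{r}\'ak, Kr\'al' and Thomas~\cite{DKT}; Postle~\cite{Po}]\label{thm-five}
There is a constant $\kappa$ such that every $S$-critical graph $G$ of girth at least $5$ in a surface of genus $g$ satisfies $|V(G)|\le\kappa(g+|V(S)|)$.
\end{theorem}

We state Theorem~\ref{thm-five} in the form given in~\cite{Po}. It is needed only for the final vertex count.

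A \emph{cylinder} is a plane graph with two distinguished faces, its \emph{caps}, which are open disks bounded by distinct short cycles, and with all other faces of length at least $5$. The two cycles are its \emph{boundaries}; they may intersect. The other faces, and the vertices outside the boundaries, are \emph{inner}. A cylinder is
\begin{itemize}
\item \emph{critical} if it is critical with respect to the union of its boundaries,
\item \emph{pentagonal} if it is connected and all its inner faces have length $5$, and
\item \emph{elementary} if the boundaries are its only short cycles.
\end{itemize}
In an elementary cylinder, the condition on the lengths of inner faces holds automatically, and the boundaries are induced cycles.

A \emph{chain} is a cylinder obtained from elementary pentagonal cylinders $B_1,\ldots,B_n$, its \emph{pieces}, by gluing them in a row along boundaries of equal length and discarding the caps at the glued boundaries. We denote the boundaries of $B_i$ by $K_{i-1}$ and $K_i$, so the chain has boundaries $K_0$ and $K_n$. The gluing creates no parallel edges, and each $K_i$ is an induced cycle of the chain. Our main task is to prove the following.

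\begin{theorem}\label{thm-chain}
In a critical chain, all but at most $320$ pieces are links.
\end{theorem}

The idea is as follows. The potential of a chain is at most $8$, however long the chain is. In each piece we find an identification that raises the potential of any obstruction to coloring that passes through the piece. We also show that the colorings on the two sides of a piece other than a link are independent up to a permutation of colors. Hence, if we make six identifications separated by such pieces, then an obstruction has to pass through all six, and its potential is too large for Theorem~\ref{thm-ky}.

Obstructions are defined in Section~\ref{sec-crit}, and their faces are studied in Section~\ref{sec-disk}. We prove Theorem~\ref{thm-chain} in Section~\ref{sec-cyl} and Theorem~\ref{thm-main} in Section~\ref{sec-main}.

\section{Properties of critical graphs}\label{sec-crit}

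We begin with the standard fact that criticality survives cutting. It shows, for instance, that the pieces and subchains of a critical chain are critical.

\begin{lemma}\label{lemma-cut}
Let $A$ and $A'$ be disjoint graphs and let $S\subseteq A$. Suppose that $G$ arises from $A\cup A'$ by identifications involving only vertices and edges of $S\cup A'$. If $G$ is $T$-critical for a subgraph $T$ of the image of $S\cup A'$, then $A$ is $S$-critical.
\end{lemma}
\begin{proof}
Let $S\subseteq A_0\subsetneq A$. The image of $A_0\cup A'$ is a proper subgraph of $G$ containing $T$, so it has a coloring $\varphi$ whose restriction to $T$ does not extend to $G$. The coloring that $\varphi$ induces on $S$ extends to $A_0$. An extension to $A$ would combine with $\varphi$ to a coloring of $G$ that agrees with $\varphi$ on $T$, so there is none.
\end{proof}

The \emph{excess} of a face $F$ is $\ex(F)=\ell(F)-5$. By Euler's formula, a connected plane graph $R$ satisfies $p(R)=10+\sum_F\ex(F)$. In particular, if $R$ is a connected subgraph of a cylinder and contains both boundaries $C_1$ and $C_2$, then
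\begin{equation}\label{eq-euler}
p(R)=\ell(C_1)+\ell(C_2)+\sum_{F}\ex(F),
\end{equation}
where the sum is over the inner faces of $R$, that is, those other than the caps.

\begin{lemma}\label{lemma-euler}
If a connected plane graph $R$ has at least four vertices and exactly $t$ short cycles, then $p(R)\ge 10-2t$.
\end{lemma}
\begin{proof}
This is clear for trees and cycles. In any other case, each face of length at most $4$ is bounded by a short cycle, and no cycle bounds two faces.
\end{proof}

Next, we describe how Theorem~\ref{thm-ky} will be applied. A \emph{constraint} in a graph $A$ is an induced subgraph $S$, together with a graph $S^*$ on at most three vertices obtained from $S$ by identifying non-adjacent vertices and possibly adding edges. (Parallel edges are always suppressed.) A coloring \emph{obeys} the constraint if its restriction to $S$ comes from a coloring of $S^*$. We use two kinds of constraints.
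\begin{itemize}
\item To \emph{fix} a coloring $\psi$ of $S$, identify each color class to a vertex and make these vertices pairwise adjacent. A coloring obeys this constraint if and only if it agrees with $\psi$ on $S$ up to a permutation of colors.
\item To \emph{fold} a path $axb$ or a $4$-cycle $axbx'$, identify $a$ with $b$.
\end{itemize}

Suppose that no coloring of $A$ obeys all of the vertex-disjoint constraints $S_1,\ldots,S_k$. Turning each $S_i$ into $S_i^*$ gives a loopless graph with no coloring. Let $W$ be a $4$-critical subgraph of it, and call $S_i$ \emph{used} if $W$ meets $S_i^*$. Let $R\subseteq A$ consist of the used subgraphs $S_i$, the vertices of $W$ that lie in no $S_i^*$, and one preimage of each edge of $W$ that lies in no $S_i^*$. We call $R$ an \emph{obstruction}.

The graph $R$ has at least four vertices, it is disjoint from the unused constraints, and none of its colorings obeys all the used ones. Since $W$ is connected, so is $R$, provided that each used $S_i$ lies in one component of $R$. The \emph{cost} of $S_i$ is $c_i=p(S_i)-p(W\cap S_i^*)$ if $S_i$ is used, and $c_i=0$ otherwise. By Theorem~\ref{thm-ky},
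\begin{equation}\label{eq-cost}
p(R)=p(W)+\sum_i c_i\le 2+\sum_i c_i.
\end{equation}
A single vertex has potential $5$, and a graph with two or three vertices has potential at least $6$. Thus a used constraint has cost at most $p(S_i)-5$, with equality only if $W$ contains just one vertex of $S_i^*$. In particular, a short cycle costs at most $3$, and a path $axb$ costs at most $4$.

\section{Graphs with one precolored face}\label{sec-disk}

As a first application we obtain a special case of a theorem of Aksenov~\cite{Ak}, in the manner of~\cite{BKLY}.

\begin{lemma}\label{lemma-ext}
If a plane graph has at most two short cycles, then each coloring of any one of them extends to the whole graph.
\end{lemma}
\begin{proof}
The cycle is induced, as a chord would give three short cycles. If the coloring does not extend, then fixing it yields a connected obstruction $R$ with $p(R)\le 2+3$. This contradicts Lemma~\ref{lemma-euler}.
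\end{proof}

The next lemma says that omitting edges of a critical cylinder creates excess.

\begin{lemma}\label{lemma-faces}
Let $R$ be a connected subgraph of a critical cylinder $A$ containing both boundaries. Let $F$ be an inner face of $R$, and let $m$ be the number of edges of $A$ drawn in $F$. Then $\ex(F)\ge 0$. Moreover, $\ex(F)\ge 3$ if $m\ge1$, $\ex(F)\ge 4$ if $m\ge 2$, and $\ex(F)\ge 5$ if $m\ge 4$.
\end{lemma}
\begin{proof}
The face $F$ is an open disk. Cutting along its boundary walk turns the part of $A$ in $F$ into a plane graph $D$ with outer cycle $C$ of length $\ell(F)$. By Lemma~\ref{lemma-cut}, $D$ is $C$-critical. Suppose that $D$ has a short cycle, and let $C'$ be an innermost one. The subgraph in the closed disk bounded by $C'$ is $C'$-critical and has no other short cycle, so it equals $C'$ by Lemma~\ref{lemma-ext}. Then $A$ has an inner face of length at most $4$, which is impossible. Hence $D$ has girth at least $5$, and Theorem~\ref{thm-nine} gives the claim.
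\end{proof}

\section{Graphs on the cylinder}\label{sec-cyl}

We first find a path to fold in an elementary cylinder (Lemma~\ref{lemma-path}), and use it to show that two disjoint boundaries can be colored almost independently (Lemma~\ref{lemma-flex}). We then turn to chains.

A vertex of an elementary cylinder is \emph{light} if it is inner and has degree three. A path $xyz$ of light vertices is \emph{reducible} if $x$ has no neighbor on the boundaries. Let $a$ and $b$ be the neighbors of $x$ other than $y$. Since $x$ lies in no triangle, $axb$ is an induced path that avoids $y$ and $z$. We call the constraint that folds $axb$ the \emph{fold at $xyz$}.

Suppose that this fold is one of the constraints defining an obstruction $R$, and that no constraint contains $y$ or $z$. After the folding, $x$ has degree two. As $W$ has minimum degree at least three, it misses $x$, hence $y$, and hence $z$. Therefore
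\begin{equation}\label{eq-hole}
\text{\em the five edges incident with $y$ or $z$ are drawn inside one face of $R$.}
\end{equation}

\begin{lemma}\label{lemma-path}
Let $B$ be a critical elementary pentagonal cylinder whose boundaries are disjoint and have the same length $k$. Let $q$ be the sum of $\deg(v)-2$ over the boundary vertices $v$. If $q\ge 2k$, then $B$ has a reducible path.
\end{lemma}
\begin{proof}
For an inner vertex $v$, let $q_v$ be the number of its neighbors on the boundaries and $l_v$ the number of its light neighbors. Suppose that there is no reducible path, that is,
\begin{equation}\label{eq-ends}
\text{\em every path $xyz$ of light vertices has $q_x\ge 1$ and $q_z\ge 1$.}
\end{equation}
By (\ref{eq-euler}), the sum of $3\deg(v)-10$ over all vertices is $-2p(B)=-4k$, and the boundary vertices contribute $3q-8k$ to it. Give each inner vertex $v$ the charge $3\deg(v)-10+q_v$. Since $\sum q_v\le q$, the total charge is
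\[4k-3q+\sum q_v\le 4k-2q\le 0,\]
and it is zero only if $\sum q_v=2k$.

Each inner vertex of degree at least four now sends $1/2$ to each light neighbor. Such a vertex $v$ keeps at least $q_v$, while a light vertex $v$ ends with $(1+q_v-l_v)/2$. As $q_v+l_v\le 3$, the latter is negative only if $q_v=0$ and $l_v\ge 2$. In that case (\ref{eq-ends}) shows that each light neighbor $u$ of $v$ has $q_u\ge 1$ and $l_u=1$. So $v$ is the center of a star that is a component of the subgraph induced by the light vertices, and the total charge of this star is at least $(1-l_v)/2+l_v/2>0$.

It follows that there is no such star, all charges are zero, and $\sum q_v=2k$. Let $X$ be the set of inner vertices with $q_v\ge 1$. Each $v\in X$ is light, with $q_v=1$ and $l_v=2$, and its light neighbors belong to $X$ by (\ref{eq-ends}). Thus $X$ induces a $2$-regular graph on $2k\le 8$ vertices with no short cycle, which must be a single even cycle. Each vertex of $X$ has one neighbor outside $X$, and even cycles are colorable from lists of size two. Hence every coloring of $B-X$ extends to $B$, contrary to criticality.
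\end{proof}

A cylinder with boundaries $C_1$ and $C_2$ is \emph{flexible} if, for all colorings $\psi_1$ of $C_1$ and $\psi_2$ of $C_2$, some coloring of the cylinder agrees with $\psi_1$ on $C_1$, and with $\psi_2$ on $C_2$ up to a permutation of colors. This condition is symmetric in $C_1$ and $C_2$.

\begin{lemma}\label{lemma-flex}
An elementary cylinder whose boundaries are disjoint $4$-cycles is flexible.
\end{lemma}
\begin{proof}
Let $B$, with colorings $\psi_1$ and $\psi_2$ of its boundaries $C_1$ and $C_2$, be a counterexample with $|V(B)|+|E(B)|$ minimum. Then $B$ is critical. Fix $\psi_1$ and $\psi_2$ as two separate constraints, and let $R$ be an obstruction, obtained from a $4$-critical graph $W$. Since $p(R)\ge 6$ by Lemma~\ref{lemma-euler}, inequality (\ref{eq-cost}) shows that both constraints are used and that $p(R)\le 8$. On the other hand, $p(R)\ge 8$ by (\ref{eq-euler}) and Lemma~\ref{lemma-faces}. Equality forces all inner faces of $R$ to have excess zero, so $R=B$ and $B$ is pentagonal. It also forces $W$ to contain only one vertex of each $C_i^*$. As $R=B$, the vertices of $C_i$ of degree greater than two therefore all have the same color in $\psi_i$.

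Write $C_i=srtr'$, where $r$ and $r'$ have degree two. The inner faces are bounded by $5$-cycles, so $s$ and $t$ have degree at least three. Suppose that $s$ has degree three, with a neighbor $u\notin V(C_i)$. The faces on the two sides of $su$ are bounded by cycles $trsuv$ and $tr'suv'$. Whether $u$ is inner or lies on the other boundary, it has degree at least three, so $v\neq v'$. Then $uvtv'$ is a $4$-cycle other than $C_1$ and $C_2$, which is impossible. Hence $s$, and likewise $t$, has degree at least four. Lemma~\ref{lemma-path} now gives a reducible path $xyz$. Let $a$ and $b$ be the other neighbors of $x$.

Add the fold at $xyz$ as a third constraint, and let $R'$ be an obstruction for the three constraints. We claim that $C_2$ is used. Delete $y$ and $V(C_2)$ from $B$, and draw a new vertex $x'$ next to $x$, adjacent to $a$ and $b$, so that $axbx'$ bounds a face. Since $x$ lies on no short cycle of $B$, the result is an elementary cylinder with disjoint boundaries $C_1$ and $axbx'$. It is smaller than $B$, and thus flexible. So $\psi_1$ extends to a coloring of $B-y-V(C_2)$ in which $a$ and $b$ have the same color. Consequently $R'$ is not a subgraph of $B-y-V(C_2)$, and as $y\notin V(R')$, the claim follows. By symmetry, $C_1$ is used as well.

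Now (\ref{eq-euler}), (\ref{eq-hole}) and Lemma~\ref{lemma-faces} give $p(R')\ge 8+5$, whereas (\ref{eq-cost}) gives $p(R')\le 2+3+3+4$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lemma-pieces}
Every critical chain has the following properties.
\begin{itemize}
\item[(a)] The cycles $K_i$ and $K_j$ are disjoint whenever $j\ge i+3$.
\item[(b)] Every subchain that contains a piece other than a link is flexible.
\item[(c)] Every piece has a boundary $4$-cycle or a reducible path whose fold is obeyed by some coloring of the piece.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that $K_i$ meets $K_j$, where $i<j$, and apply Lemma~\ref{lemma-faces} to $R=K_i\cup K_j$ in the subchain between these cycles. The inner faces of $R$ have total length
\[\ell(K_i)+\ell(K_j)-2|E(K_i\cap K_j)|\le 8.\]
So there is exactly one such face $F$, and it contains at most one edge. Hence the subchain has at most two inner faces. Each piece has at least one, which proves (a).

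Suppose in addition that $j=i+1$ and $\ell(K_i)=\ell(K_j)$. Then $\ell(F)$ is even, so $F$ is not a face of the chain and contains an edge $e$. Thus $\ell(F)=8$, and $K_i$ and $K_j$ are edge-disjoint $4$-cycles. As $R$ has three faces, they share exactly one vertex $v$. The edge $e$ lies on no short cycle, so it joins the two vertices opposite to $v$, and the piece is a link. We conclude that \emph{a piece with boundaries of equal length either is a link or has disjoint boundaries.}

A piece with a boundary triangle is flexible by Lemma~\ref{lemma-ext}, applied to its other boundary, because all colorings of a triangle agree up to a permutation. Together with Lemma~\ref{lemma-flex}, this shows that every piece other than a link is flexible. Given colorings of the two boundaries of a subchain containing such a piece $B$, extend them toward $B$ one piece at a time by Lemma~\ref{lemma-ext}. After permuting the colors on one side of $B$, we can color $B$ as well. This proves (b).

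If a piece has a boundary $4$-cycle, then (c) follows from Lemma~\ref{lemma-ext}. Otherwise its boundaries are disjoint triangles. No vertex $w$ of a boundary triangle $uwv$ has degree two in the piece, as replacing $uwv$ by $uv$ in the inner face at $w$ would give a $4$-cycle. Hence Lemma~\ref{lemma-path} provides a reducible path. If no coloring of the piece obeys the fold at this path, then we obtain a connected obstruction $R$ with $p(R)\le 2+4$. By Lemma~\ref{lemma-euler}, $R$ contains both triangles. But then $p(R)\ge 6+5$ by (\ref{eq-euler}), (\ref{eq-hole}) and Lemma~\ref{lemma-faces}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-chain}]
Suppose that a critical chain $A$ has at least $321=6+7\cdot45$ pieces that are not links. Choose six pieces $P_1,\ldots,P_6$, in this order along $A$, so that each of the seven subchains before, between and after them has at least $45$ pieces that are not links. In each $P_i$ take a fold $S_i$ given by Lemma~\ref{lemma-pieces}(c). By Lemma~\ref{lemma-pieces}(a), the subgraph $S_0=K_0\cup K_n$ is induced, and $S_0,P_1,\ldots,P_6$ are pairwise disjoint. Since $A$ is critical, some coloring $\varphi$ of $S_0$ does not extend to $A$. Fix $\varphi$ as a single constraint on $S_0$, and let $R$ be an obstruction for $S_0,\ldots,S_6$, obtained from a $4$-critical graph $W$.

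We first show that $R$ joins the two ends of the chain. The seven subchains are flexible, and each $P_i$ has a coloring obeying $S_i$. Proceeding from $K_0$ to $K_n$, we thus obtain a coloring of $A$ that obeys all six folds, agrees with $\varphi$ on $K_0$, and agrees with $\varphi$ on $K_n$ up to a permutation. If $K_0$ and $K_n$ were in different components of $R\cup S_0$, then permuting the colors in the component containing $K_n$ would give a coloring of $R$ that obeys all used constraints. Hence they are in the same component. It follows that $S_0$ is used and $R$ is connected.

Let $\lambda=\ell(K_0)+\ell(K_n)\le 8$. The cost of $S_0$ is at most $2\lambda-5$. By (\ref{eq-euler}) and (\ref{eq-cost}), the inner faces of $R$ therefore satisfy
\begin{equation}\label{eq-total}
\sum_F\ex(F)=p(R)-\lambda\le 5+\sum_{i=1}^6c_i.
\end{equation}
We contradict this by distributing the excess so that each $P_i$ receives at least $c_i+1$.

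Let $M_i$ be the set of edges in $E(A)\setminus E(R)$ with an end in $P_i$. Consider an inner face $F$ of $R$ that contains edges of exactly $j$ of the sets $M_i$. If $j=1$, then $F$ gives all its excess to the corresponding piece. If $j\ge 2$, then $F$ gives $5$ to each of the $j$ pieces. To see that it can afford this, note that the cycles $K_h$ with $h$ divisible by $3$ are pairwise disjoint, and at least $15(j-1)$ of them lie between the first and the last of these pieces. Each of those meets both $R$ and the closure of $F$, and so it meets the boundary of $F$. Thus $\ex(F)\ge 15(j-1)-5\ge 5j$.

By Lemma~\ref{lemma-faces}, no face is left with a negative amount, and $P_i$ receives at least $3$ from each face containing an edge of $M_i$. If there are two such faces, then it receives at least $6$. If there is only one, then that face contains all of $M_i$. In either case, $P_i$ receives at least $3$, $4$ or $5$ when $|M_i|$ is at least $1$, $2$ or $4$, respectively.

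If $S_i$ is the fold at a reducible path, then $c_i\le 4$, and $|M_i|\ge 5$ by (\ref{eq-hole}). So $P_i$ receives at least $5\ge c_i+1$.

If $S_i$ is a $4$-cycle, then it is used, because it separates $K_0$ from $K_n$. The graph $S_i^*$ is a path on three vertices. Let $t\ge 1$ of them belong to $W$. Then $p(W\cap S_i^*)\ge 2t+3$, and so $c_i+1\le 6-2t$. A vertex of $S_i$ whose image is not in $W$ has an edge of $A$ leaving $S_i$, and this edge is not in $R$. Hence $|M_i|\ge 3-t$. For $t=3,2,1$, the piece $P_i$ thus receives at least $0,3,4$, respectively, which is at least $6-2t$.

The total excess is therefore at least $6+\sum_{i=1}^6c_i$, contrary to (\ref{eq-total}).
\end{proof}

\section{The main result}\label{sec-main}

It remains to cut the surface into $O(g)$ chains and a remainder to which Theorem~\ref{thm-five} applies.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $\chi(F)$ denote the Euler characteristic of a face $F$ of $G$. If $F$ is an open disk, then $\chi(F)=1$ and $\ell(F)\ge 5$, since $G$ has minimum degree at least three and no contractible short cycle. Otherwise $\chi(F)\le 0$. Euler's formula and Theorem~\ref{thm-ky} give
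\[\sum_F\bigl(\ell(F)-5\chi(F)\bigr)=p(G)-10+5g\le 5g-8.\]
Each term is a non-negative integer, and it vanishes only if $F$ is a \emph{pentagon}, that is, an open disk of length $5$. Hence $g\ge 2$, and all but at most $5g$ faces are pentagons.

\medskip\noindent\emph{Cutting the surface.}
We repeat the following step, starting with no caps. If some short cycle $C$ does not bound a cap, then cut the surface and the graph along $C$, and close each new hole by a disk, which we call a cap. A two-sided cycle produces a pair of caps of length $\ell(C)$, and a one-sided cycle produces one cap of length $2\ell(C)$. The existing faces keep their lengths and topological types, and the existing caps remain bounded by cycles.

The projection from the cut graph to the previous one is injective on the edges at each vertex. So it maps short cycles to short cycles. A short cycle other than $C$ has an edge with a unique preimage, and is therefore the image of at most one short cycle. Thus each step lowers the number of short cycles that do not bound a cap, and the process ends.

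We are left with graphs in several closed surfaces, which we call \emph{pieces}. Every short cycle of a piece bounds a cap. No cycle bounds two caps, as we never cut along the boundary of a cap. We recover $G$ and its embedding by discarding the caps and gluing their boundaries back, in pairs or (for one-sided cycles) to themselves. By Lemma~\ref{lemma-cut}, each piece is critical with respect to the union of the boundaries of its caps.

Let a piece $P$ have genus $g_P$ and $k_P$ caps, and set $w_P=g_P+k_P-2$. Cutting preserves the sum of these numbers, so $\sum_P w_P=g-2$. We claim that $w_P\ge 0$ for every $P$. This is clear if there is only one piece. Otherwise, a piece with $w_P<0$ would be a sphere with a single cap, which comes from a two-sided cycle. By criticality and Lemma~\ref{lemma-ext}, this piece would be just a short cycle. Then $G$ would have a disk face of length at most $4$, which is not the case.

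\medskip\noindent\emph{Forming chains.}
Call a piece \emph{plain} if it is a sphere with two caps, both coming from two-sided cycles, and all its other faces are pentagons. Call the other pieces \emph{exceptional}. If all pieces are plain, then declare one of them exceptional instead. The pieces with $w_P\ge 1$ satisfy $g_P+k_P\le 3w_P$. Among the pieces with $w_P=0$, at most $5g$ contain a face of $G$ that is not a pentagon. At most $g$ of them have positive genus or a cap from a one-sided cycle, because each one-sided cut lowers the total genus. Therefore
\begin{equation}\label{eq-exc}
\sum_{P\text{ exceptional}}(g_P+k_P)\le 3g+2\cdot 6g=15g.
\end{equation}

The plain pieces are elementary pentagonal cylinders. Glue back every pair of caps that both belong to plain pieces. The original surface is connected and some piece is exceptional, so we obtain chains whose caps are paired with caps of exceptional pieces. There are at most $8g$ of these chains by (\ref{eq-exc}), and they are critical by Lemma~\ref{lemma-cut}. By Theorem~\ref{thm-chain}, only $O(g)$ plain pieces are not links. The remaining plain pieces thus form $O(g)$ maximal subchains of links, which we call \emph{runs}.

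Each boundary of a link has two opposite vertices that have degree two in the link and do not lie on its other boundary. For two consecutive links of a run, these pairs on the common boundary are different, since otherwise $G$ would have a vertex of degree two. So each link is attached to the previous ones by the operation that defines $\CC$, and every subchain of a run belongs to $\CC$.

\medskip\noindent\emph{The subgraph $H$.}
The \emph{core} of a run with at least nine links is the subchain obtained by omitting its first three and last three links. By Lemma~\ref{lemma-pieces}(a), the two boundaries of a core are disjoint, and the core avoids the boundaries of its run. Hence the remaining gluings do not affect the cores. They are disjoint subgraphs of $G$, each of which belongs to $\CC$ and fills an annulus bounded by two $4$-cycles. Let $H$ be obtained from $G$ by deleting all vertices and edges in the interiors of these annuli. Then the faces of $H$ are as required.

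Every vertex of $H$ comes from a piece outside the cores. These are the exceptional pieces, the plain pieces that are not links, and at most eight links from each run. By (\ref{eq-exc}), the sum of $g_P+k_P$ over them is $O(g)$. Deleting the boundary edges of the caps of a piece $P$ leaves a graph of girth at least $5$. By Lemma~\ref{lemma-cut}, this graph is critical with respect to the at most $8k_P$ vertices on the caps. Theorem~\ref{thm-five} gives $|V(P)|\le\kappa(g_P+8k_P)$, and summing over the pieces outside the cores yields $|V(H)|=O(g)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ak} V.~A. Aksenov, On continuation of $3$-colouring of planar graphs (in Russian), \emph{Diskret. Analiz} 26 (1974), 3--19.

\bibitem{BKLY} O.~V. Borodin, A.~V. Kostochka, B.~Lidick\'y and M.~Yancey, Short proofs of coloring theorems on planar graphs, \emph{European J. Combin.} 36 (2014); arXiv:1211.3981.

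\bibitem{DK} Z.~Dvo\v{r}\'ak and K.~Kawarabayashi, Choosability of planar graphs of girth $5$, arXiv:1109.2976.

\bibitem{DKT} Z.~Dvo\v{r}\'ak, D.~Kr\'al' and R.~Thomas, Three-coloring triangle-free graphs on surfaces III. Graphs of girth five, \emph{J. Combin. Theory Ser. B} 145 (2020); arXiv:1402.4710.

\bibitem{DL} Z.~Dvo\v{r}\'ak and B.~Lidick\'y, $4$-critical graphs on surfaces without contractible $(\le\!4)$-cycles, \emph{SIAM J. Discrete Math.} 28 (2014); arXiv:1305.2670.

\bibitem{DL2} Z.~Dvo\v{r}\'ak and B.~Lidick\'y, Fine structure of $4$-critical triangle-free graphs I. Planar graphs with two triangles and $3$-colorability of chains, \emph{SIAM J. Discrete Math.} 32 (2018); arXiv:1505.07294.

\bibitem{Gr} H.~Gr\"otzsch, Ein Dreifarbensatz f\"ur dreikreisfreie Netze auf der Kugel, \emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Nat. Reihe} 8 (1959), 109--120.

\bibitem{KY} A.~Kostochka and M.~Yancey, Ore's conjecture for $k=4$ and Gr\"otzsch's theorem, \emph{Combinatorica} 34 (2014); arXiv:1209.1173.

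\bibitem{Po} L.~Postle, $3$-list-coloring graphs of girth at least five on surfaces, \emph{J. Combin. Theory Ser. B} 147 (2021); arXiv:1710.06898.

\bibitem{TW} R.~Thomas and B.~Walls, Three-coloring Klein bottle graphs of girth five, \emph{J. Combin. Theory Ser. B} 92 (2004), 115--135.

\bibitem{Th94} C.~Thomassen, Gr\"otzsch's $3$-color theorem and its counterparts for the torus and the projective plane, \emph{J. Combin. Theory Ser. B} 62 (1994), 268--279.

\bibitem{Th03} C.~Thomassen, The chromatic number of a graph of girth $5$ on a fixed surface, \emph{J. Combin. Theory Ser. B} 87 (2003), 38--71.

\end{thebibliography}

\end{document}
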